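# One bandwidth is enough: rigidity of Gaussian and other entire kernels on length spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if the Gaussian kernel $e^{-\lambda d^2}$ is positive definite on a length space for a single $\lambda>0$, then the space embeds isometrically in a Hilbert space. More generally, we determine the geometry of every length space carrying a positive definite kernel $f(d)$ with $f$ even, entire and nonconstant. Only Hilbert spaces, spheres and projective spaces occur as models. In the opposite direction, geodesic Matérn kernels of every smoothness are positive definite on covariance matrices of every size, at all sufficiently short length-scales.

## 1. Introduction

A kernel is *positive definite* (PD) if all its Gram matrices are positive semidefinite. Schoenberg [19] proved that a metric space embeds isometrically in Hilbert space if and only if $e^{-\lambda d^2}$ is PD for *every* $\lambda>0$. Feragen, Lauze and Hauberg [8] deduced that a geodesic space with this property is flat.

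These arguments let $\lambda\to0$ and say nothing about a prescribed bandwidth. Whether a curved space can admit *some* valid bandwidth has remained open; see [6, 7, 13]. The best previous results exclude every bandwidth on the following spaces:

- spaces containing an isometric circle (Da Costa, Mostajeran and Ortega [5]);
- closed manifolds that are not simply connected (S. Li [13]);
- compact symmetric spaces, and noncompact ones containing hyperbolic 3-space (Da Costa, Mostajeran, Ortega and Said [6]);
- complex covariance matrices, by an explicit spherical transform (Said, Steinert and Mostajeran [18], our starting point).

In [6], even the hyperbolic plane and the real $2\times2$ and $3\times3$ covariance matrices are treated only numerically. We settle the question for all length spaces, with no assumption of smoothness, symmetry, completeness or finite dimension.

**Theorem A.** *If $e^{-\lambda d^2}$ is PD on a length space $X$ for one $\lambda>0$, then $X$ embeds isometrically in a Hilbert space. Hence the kernel is PD for every $\lambda>0$. If $X$ is geodesic, it is isometric to a convex subset of a Hilbert space.*

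This is a special case of a classification. An *entire profile* is a nonconstant even entire function $f$ that is real on $\mathbb R$. Examples are Gaussians, band-limited functions and cosine polynomials. Let $2L$ be the least positive period of $f$, with $L=\infty$ if there is none. A *model space for $f$* is:

- a real Hilbert space, if $L=\infty$;
- a round sphere, a projective space over $\mathbb R$, $\mathbb C$ or $\mathbb H$, or the Cayley plane, scaled to have diameter $L$, if $L<\infty$.

Infinite dimension is allowed.

**Theorem B.** *Let $X$ be a length space with at least two points, and let $f$ be an entire profile such that $f(d)$ is PD on $X$. Then there are a model space $\mathbb M$ on which $f(d_{\mathbb M})$ is PD, and a map $\iota:X\to\mathbb M$, such that $f(d_{\mathbb M}(\iota x,\iota y))=f(d(x,y))$ for all $x,y$, and*
$$d_{\mathbb M}(\iota x,\iota y)=d(x,y)\qquad\text{whenever }d(x,y)\le L .$$

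Theorem A is the case $f(r)=e^{-\lambda r^2}$.

**Corollary C.** *Let $M$ be a connected Riemannian manifold of dimension $n\ge2$, and let $f$ be an entire profile.*

1. *If $f(d)$ is PD on a nonempty open set, that set is locally isometric to an $n$-dimensional model space. In particular, the Gaussian kernel fails, for every $\lambda$, on every neighbourhood of every point of nonzero curvature.*
2. *If $M$ is complete and $f(d)$ is PD on $M$, then $M$ is isometric to $\mathbb R^n$ or to a compact rank-one symmetric space.*

All the spaces in part 2 occur: use the Gaussian on $\mathbb R^n$, and $1+\cos d$ on the others, scaled to diameter $\pi$.

Kernels of finite smoothness behave in the opposite way. Let $\mathcal P_N$ be the cone of real or complex positive definite $N\times N$ matrices, with the affine-invariant distance $d(x,y)=\|\log(x^{-1/2}yx^{-1/2})\|_F$.

**Theorem D.** *Let $f(r)=r^\nu K_\nu(r)$ be a Matérn function with $\nu>0$, or let $f(r)=e^{-r^q}$ with $1\le q<2$. For every $N$ there is $\lambda_0$ such that $f(\lambda d)$ is PD on $\mathcal P_N$ for all $\lambda\ge\lambda_0$.*

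Z. Li [14] proved the Matérn case for real $2\times2$ matrices and left $N\ge3$ open. We do not compute $\lambda_0$.

**The hypotheses of Theorem B are needed.** The kernel $e^{-d}$ is PD on trees, so $f$ must be even. The kernel $1/\cosh d$ is PD on the hyperbolic plane [6], so "entire" cannot be weakened to "real analytic". The Beta-prime kernel of [18] is a multiple of a Gaussian kernel for the Stein metric, and is PD for some bandwidths but not all [21]. So the length structure is also essential.

**Method and credit.** We show that the feature map places $X$ inside an analytic Hilbert manifold whose exponential maps are entire. Positivity then makes a certain matrix of Jacobi fields a Herglotz function, and the eikonal equation locates its poles. This determines the curvature.

The Herglotz property of Jacobi matrices is an idea of Lempert and Szőke [12] from the theory of Grauert tubes. Embeddings with congruent geodesics were used for harmonic manifolds by Besse [1] and Szabó [22]. Section 5 is in the spirit of Chi [4]. For compact manifolds, Corollary C is closely related to the Blaschke conjecture, which Song [20] proved for manifolds with entire Grauert tube and for which a general proof is announced in [17]. We use none of these rigidity theorems.

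## 2. Geodesics in feature space

Sections 2–6 prove Theorem B. The metric ultrapower of a length space is geodesic, contains the space, and inherits positive definiteness. So we may assume that $X$ is geodesic. If $L<\infty$, we rescale so that $L=\pi$.

Choose a real Hilbert space $H$ and a map $\phi:X\to H$ with
$$\langle\phi(x),\phi(y)\rangle=f(d(x,y)).$$
A *geodesic* in $X$ is a minimizing curve $\gamma$ of constant speed, possibly zero. Its *lift* is $c=\phi\circ\gamma$.

Restricting to a geodesic shows that $f(s-t)$ is PD on an interval. By Krein's extension theorem [10], $f$ agrees near $0$ with the Fourier transform of a finite positive measure $\mu$. A Fourier transform of this kind that agrees near $0$ with an entire function equals it everywhere, and $\mu$ has all exponential moments [15, Ch. 7]. Thus
$$f(z)=\int e^{iz\xi}\,d\mu(\xi)\qquad(z\in\mathbb C),\tag{1}$$
where $\mu$ is symmetric and not concentrated at $0$.

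Multiply $f$ by a positive constant so that $f''(0)=-1$. Put $m_n=(\int\xi^{2n}d\mu)^{1/2}$. Then $m_1=1$, and $\sum m_nr^n/n!<\infty$ for all $r>0$.

The lift $c$ of a geodesic of speed $\sigma$ has the same Gram kernel as the curve $t\mapsto e^{i\sigma t\xi}$ in $L^2(\mu)$. The two curves therefore differ by a linear isometry of their closed real spans. So $c$ is the restriction of an entire curve, and
$$|c^{(n)}(t)|=m_n\sigma^n.\tag{2}$$
Also, with $d=d(x,y)$,
$$|\phi(x)-\phi(y)|^2=2f(0)-2f(d)=d^2+O(d^4).\tag{3}$$

Let $C_x\subset H$ be the cone of velocities $c'(0)$ of lifts of geodesics starting at $x$. Let $T_x$ be its closed span, and $P_x$ the orthogonal projection onto $T_x$. Since $|\phi|$ is constant, $P_x\phi(x)=0$.

**Lemma 1.** *Let $c$ be the lift of a unit-speed geodesic $\gamma$ from $x$, and let $v=c'(0)$. Then $P_xc(r)=-f'(r)v$. Moreover, $c''(t)\perp T_{\gamma(t)}$ at every interior time $t$.*

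*Proof.* By analyticity it suffices to prove the first claim for small $r>0$. Let $\eta$ be another unit-speed geodesic from $x$, whose lift has initial velocity $u$. Put $\rho(s)=d(\eta(s),\gamma(r))$. Since $f(\rho(s))=\langle\phi(\eta(s)),c(r)\rangle$ and $f'(r)\neq0$, the right derivative $\rho'(0)$ exists, and $f'(r)\rho'(0)=\langle u,c(r)\rangle$. We must show that $\rho'(0)=-\langle u,v\rangle$.

For $A>0$, the triangle inequality and (3) give
$$\rho(s)\le d(\eta(s),\gamma(As))+r-As=r+s(|u-Av|-A)+o(s).$$
Letting $A\to\infty$ yields $\rho'(0)\le-\langle u,v\rangle$.

Suppose first that $\gamma$ extends as a geodesic to negative times. Then $\tilde\rho(s)=d(\eta(s),\gamma(-r))$ likewise satisfies $\tilde\rho'(0)\le\langle u,v\rangle$. Since $\rho+\tilde\rho\ge2r$, with equality at $s=0$, both inequalities are equalities. So the first claim holds at interior points of geodesics. Differentiating it twice at $r=0$ proves the second claim, because $f'''(0)=0$.

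By (2), $\phi(y)-c(t)$ lies within $\frac12m_2\,d(y,\gamma(t))^2$ of $T_{\gamma(t)}$. Hence, for interior $t$ and for $y$ within a fixed small distance of $\gamma(t)$,
$$|\langle c''(t),\phi(y)-c(t)\rangle|\le m_2^2\,|\phi(y)-c(t)|^2.\tag{4}$$

In the general case, let $c_s:[0,r]\to H$ lift a geodesic from $\eta(s)$ to $\gamma(r)$, and put $\Delta=c_s-c$. Then $\Delta(r)=0$ and $\Delta(0)=su+O(s^2)$. Integration by parts gives
$$\frac{\rho(s)^2}{r}-r=\int_0^r(|c_s'|^2-|c'|^2)=-2\langle v,\Delta(0)\rangle+\int_0^r\big(|\Delta'|^2-2\langle c'',\Delta\rangle\big).$$
For small $r$ and $s\le r$, the last integral is nonnegative, by (4) and the inequality $\int|\Delta|^2\le r^2\int|\Delta'|^2$. Thus $\rho'(0)\ge-\langle u,v\rangle$. ∎

The radial map $\kappa(v)=-f'(|v|)\,v/|v|$ is analytic on $H$, and its derivative at $0$ is the identity. Using its local inverse, define
$$\theta_x(z)=\kappa^{-1}(P_xz)\in T_x .$$
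There is $\delta_0>0$, independent of $x$, such that $\theta_x$ is analytic on the $\delta_0$-ball about $\phi(x)$ and, by Lemma 1,
$$\theta_x(c(t))=t\,c'(0)\qquad\text{if }t|c'(0)|<\delta_0\tag{5}$$
for the lift $c$ of any geodesic from $x$. The derivative of $\theta_x$ at $\phi(x)$ is $P_x$.

## 3. An analytic manifold containing $X$

**Lemma 2.** *The cone $\overline{C_x}$ is convex. There are continuous $n$-homogeneous polynomials $E_n:T_x\to H$ such that $\Phi_x=\sum_nE_n/n!$ is entire and*
$$c(t)=\Phi_x(t\,c'(0))$$
*for the lift $c$ of every geodesic from $x$.*

*Proof.* We construct $E_n$ with $c^{(n)}(0)=E_n(c'(0))$ by induction, starting from $E_0=\phi(x)$ and $E_1(v)=v$. Let $n\ge2$, and put
$$\Psi(z)=n!\Big(z-\sum_{j<n}E_j(\theta_x(z))/j!\Big).$$
This map is analytic near $\phi(x)$. By (2) and (5),
$$\varepsilon^{-n}\Psi(c(\varepsilon))=c^{(n)}(0)+O(\varepsilon),\tag{6}$$
uniformly over geodesics from $x$ that are defined on $[0,\varepsilon]$ and have bounded speed.

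Let $\Gamma$ be the set of all pairs $(c'(0),c^{(n)}(0))$. Take $(v_0,a_0),(v_1,a_1)\in\Gamma$, coming from geodesics $\gamma_0,\gamma_1$, and put $v_s=(1-s)v_0+sv_1$. Let $e_\varepsilon:[0,1]\to H$ lift a geodesic from $\gamma_0(\varepsilon)$ to $\gamma_1(\varepsilon)$. By (2), $|e_\varepsilon^{(j)}|=O(\varepsilon^j)$. Therefore
$$e_\varepsilon(s)=\phi(x)+\varepsilon v_s+O(\varepsilon^2),\qquad \partial_s^{\,n+1}\Psi(e_\varepsilon(s))=O(\varepsilon^{n+1}).$$
So $\varepsilon^{-n}\Psi(e_\varepsilon(s))=p_\varepsilon(s)+O(\varepsilon)$ on $[0,1]$, where $p_\varepsilon$ is an $H$-valued polynomial of degree at most $n$.

Join $x$ to the point of parameter $s$ by a geodesic defined on $[0,\varepsilon]$. Its speed is bounded, and the initial velocity of its lift is $v_s+O(\varepsilon)$. Applying (6) to this geodesic and to $\gamma_0,\gamma_1$ gives
$$\operatorname{dist}\big((v_s,p_\varepsilon(s)),\Gamma\big)=O(\varepsilon),\qquad p_\varepsilon(0)\to a_0,\qquad p_\varepsilon(1)\to a_1.\tag{7}$$
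In particular, $\overline{C_x}$ is convex.

By (2) and (7), $|p_\varepsilon(s)|^2\to m_n^2|v_s|^{2n}$ on $[0,1]$. Both sides are polynomials of degree at most $2n$, so the convergence holds locally uniformly on all of $\mathbb R$. Suppose $|v_0|\le b$ and $|v_1-v_0|\le\delta$, where $0<\delta\le1$. Markov's inequality for polynomials on $[-1/\delta,1/\delta]$ gives
$$|a_1-a_0|\le n^2m_n(b+1)^n\,\delta .$$
Thus $\Gamma$ is the graph of a map that is uniformly continuous on bounded sets. Let $E_n$ be its continuous extension to $\overline{C_x}$. By (7), $E_n(v_s)=\lim p_\varepsilon(s)$. So $E_n$ is a polynomial of degree at most $n$ on each segment with ends in $C_x$, and by continuity on each segment in $\overline{C_x}$.

Let $V$ be the span of finitely many elements of $\overline{C_x}$. The convex set $\overline{C_x}\cap V$ contains a box open in $V$. There $E_n$ is polynomial in each coordinate, hence polynomial by Lagrange interpolation. Following segments out of the box shows that it equals this polynomial on all of $\overline{C_x}\cap V$. The polynomial identities
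$$E_n(tv)=t^nE_n(v),\qquad |E_n(v)|^2=m_n^2|v|^{2n}$$
then hold throughout $V$.

These extensions are compatible as $V$ varies. By polarization they come from a symmetric $n$-linear map of norm at most $e^nm_n$, which extends to $T_x$. This completes the induction. The same bound shows that $\Phi_x$ converges uniformly on bounded subsets of the complexification of $T_x$. ∎

We shall repeatedly use the following fact.

**Uniqueness principle.** *Suppose an analytic map on a ball about $0$ in $T_x$ vanishes on an initial segment of each ray in $C_x$. Then it vanishes identically.*

Indeed, each homogeneous Taylor term vanishes on $C_x$. It therefore vanishes on the convex cone $\overline{C_x}$, on its span, and on $T_x$.

For example, the principle gives, for all $v\in T_x$,
$$P_x\Phi_x(v)=\kappa(v),\qquad \langle\Phi_x(sv),\Phi_x(tv)\rangle=f((s-t)|v|).\tag{8}$$
The second identity follows first for $s,t\in[0,1]$, and then for all $s,t$ by analyticity.

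Fix $o\in X$, and write $T=T_o$ and $\Phi=\Phi_o$. For small $\delta<\delta_0/2$, the set $\mathcal N=\Phi(\{|v|<\delta\})$ is an analytic submanifold of $H$, with chart $\theta_o$. It contains $\phi(x)$ whenever $d(o,x)<\delta$. By (8), it lies in the $\delta$-ball about $\phi(o)$. Give $\mathcal N$ the induced metric. We use only local Riemannian geometry, which is valid on Hilbert manifolds [11].

**Lemma 3.** *If $d(o,x)<\delta$, the tangent space of $\mathcal N$ at $\phi(x)$ is $T_x$, and the exponential map there agrees with $\Phi_x$ near $0$. For all $p,q\in\mathcal N$ near $\phi(o)$,*
$$\langle p,q\rangle=f(d_{\mathcal N}(p,q)).\tag{9}$$

*Proof.* The tangent space is closed and contains $C_x$, so it contains $T_x$. Conversely, the map $z\mapsto z-\Phi_x(\theta_x(z))$ is analytic on a ball containing $\mathcal N$. By (5), it vanishes at $\phi(y)$ whenever $d(o,y)<\delta$. By the uniqueness principle at $o$, it vanishes on $\mathcal N$. Its derivative at $\phi(x)$ is $I-P_x$, so the tangent space is contained in $T_x$.

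By Lemma 1, lifts of geodesics in the $\delta$-ball about $o$ now have normal acceleration, so they are geodesics of $\mathcal N$. The uniqueness principle at $x$ identifies the exponential map with $\Phi_x$.

Short geodesics of $\mathcal N$ near $\phi(o)$ minimize. So (9) holds for $p=\phi(x)$ and $q=\phi(y)$ with $x,y$ near $o$. Both sides of (9) are analytic near $(\phi(o),\phi(o))$, because $d_{\mathcal N}^2$ is analytic there and $f$ is even. Apply the uniqueness principle in each variable in turn. ∎

## 4. The curvature

Let $R$ be the curvature tensor of $\mathcal N$, and put $R_v=R(\cdot,v)v$. Fix $x\in X$ so close to $o$ that (9) holds near $\phi(x)$. Fix a unit vector $v\in T_x$, and let $v^\perp$ be its orthogonal complement in $T_x$. Inner products and transposes ${}^{\mathsf T}$ are extended complex bilinearly, and ${}^*$ denotes the Hermitian adjoint.

Use parallel transport to identify the normal spaces along $t\mapsto\Phi_x(tv)$ with $v^\perp$. Let $S,W$ be the operator solutions of the Jacobi equation with
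$$S(0)=0,\quad S'(0)=I,\qquad W(0)=I,\quad W'(0)=0.$$
For small $t>0$, put $U(t)=S(t)^{-1}W(t)$. Taylor expansion gives
$$U(t)=\frac It-\frac t3R_v-\frac{t^2}{12}(\nabla_vR)(\cdot,v)v+O(t^3).\tag{10}$$
The Wronskian identities $S^{\mathsf T}S'=S'^{\mathsf T}S$ and $S'^{\mathsf T}W-S^{\mathsf T}W'=I$ give $U'=-(S^{\mathsf T}S)^{-1}$. Hence $U$ is symmetric, and $U(s)-U(t)$ is invertible for small $0<s<t$.

Define $A(t):v^\perp\to H$ by
$$A(t)a=\partial_\alpha\Phi_x(t(v+\alpha a))\big|_{\alpha=0}.$$
This operator is entire in $t$. For small real $t$, $A(t)a$ is the Jacobi field $S(t)a$, viewed in $H$.

**Lemma 4.** *The function $U$ extends meromorphically to $\mathbb C$, with poles only at zeros of $f'$. It is $2\pi$-periodic if $L=\pi$. Whenever $s,t\in\mathbb C$ are not poles and $f'(s-t)\ne0$, the operator $U(s)-U(t)$ is invertible, and*
$$A(s)^{\mathsf T}A(t)=f'(s-t)\,\big(U(s)-U(t)\big)^{-1}.\tag{11}$$

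*Proof.* Let $a\in v^\perp$ and let $t>0$ be small. The Jacobi field equal to $a$ at time $0$ and to $0$ at time $t$ is $W(\cdot)a-S(\cdot)U(t)a$. By the second variation formula,
$$r(u,t):=d_{\mathcal N}(\Phi_x(ua),\Phi_x(tv))=t+\tfrac12u^2\langle U(t)a,a\rangle+O(u^3).\tag{12}$$
Inserting this in (9) gives
$$f'(t)\langle U(t)a,a\rangle=\langle E_2(a),\Phi_x(tv)\rangle .$$
By polarization, $f'U$ is an entire operator-valued function. If $L=\pi$, then (8) shows that $\Phi_x(tv)$ is $2\pi$-periodic, so $U$ is too.

Now let $0<s<t$ be small, let $a,b\in v^\perp$, and put
$$\ell(\alpha,\beta)=d_{\mathcal N}\big(\Phi_x(s(v+\alpha a)),\Phi_x(t(v+\beta b))\big).$$
Its first derivatives vanish at the origin. The Jacobi field equal to $0$ at time $s$ and to $S(t)b$ at time $t$ is
$$Y(\sigma)=S(\sigma)(U(s)-U(\sigma))z,\qquad z=(U(s)-U(t))^{-1}b .$$
The $\beta$-derivative of the initial unit tangent of the joining geodesic is $Y'(s)=(S(s)^{\mathsf T})^{-1}z$. Differentiating the first variation formula therefore gives
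$$\partial_\alpha\partial_\beta\ell(0,0)=-\langle S(s)a,Y'(s)\rangle=-\langle a,z\rangle .$$
By (9), $\langle A(s)a,A(t)b\rangle=-f'(t-s)\langle a,z\rangle$, which is (11). Thus the product of $A(s)^{\mathsf T}A(t)$ and $U(s)-U(t)$, in either order, equals $f'(s-t)I$. These two identities continue meromorphically to $\mathbb C^2$. ∎

For the Gaussian, $f'$ vanishes only at $0$, and the next lemma is immediate.

**Lemma 5.** *If $L=\infty$, the only pole of $U$ is $0$. If $L=\pi$, all poles lie in $\pi\mathbb Z$.*

*Proof.* Every complex period $p$ of $f$ is real. Indeed, $p-\bar p$ is also a period, while $f(iy)>f(0)$ for real $y\neq0$ by (1). Since $f$ is even, the identity $f(2\tau-r)\equiv f(r)$ makes $2\tau$ a period. It therefore suffices to prove that $U$ is regular at each zero $\tau$ of $f'$ for which $f(2\tau-r)\not\equiv f(r)$.

*Step 1: the eikonal equation.* Fix a real $a\in v^\perp$. Let $B(u)$ be the derivative of $\Phi_x$ at $ua$, and put $b=B(u)^{\mathsf T}\Phi_x(tv)$. The functions
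$$k(u,t)=\langle\Phi_x(ua),\Phi_x(tv)\rangle,\qquad h(u,t)=\big\langle(B(u)^{\mathsf T}B(u))^{-1}b,\,b\big\rangle$$
are holomorphic for small $|u|$ and all $t\in\mathbb C$. For small real $u,t$, the number $h$ is the squared norm of the gradient on $\mathcal N$ of $\langle\cdot,\Phi_x(tv)\rangle$ at $\Phi_x(ua)$. Distance functions have unit gradient, so (9) gives
$$k=f(r),\qquad h=f'(r)^2,\tag{13}$$
with $r$ as in (12).

Let $\Omega=\{t\in\mathbb C:f'(t)\ne0\}$. The conditions $f(r)=k$ and $r(0,t)=t$ continue $r$ holomorphically to a neighbourhood of $\{0\}\times\Omega$. Since $\Omega$ is connected, comparison of Taylor coefficients in $u$ shows that (13) and the expansion in (12) remain valid there. We show that $r$ is also holomorphic at $(0,\tau)$.

*Step 2: a local coordinate.* Choose a coordinate $\zeta=\zeta(r)$ at $\tau$ with $f(r)=f(\tau)+\zeta^m$. Write $f'(r)^2=\beta(\zeta)$, and let $\omega=e^{2\pi i/m}$. We claim that $\beta(\omega^j\zeta)\not\equiv\beta(\zeta)$ for $0<j<m$.

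Otherwise, $\sigma(r)=\zeta^{-1}(\omega^j\zeta(r))$ satisfies $f\circ\sigma=f$ and $(f'\circ\sigma)^2=f'^2$. Hence $\sigma'^2=1$. Since $\sigma'(\tau)=\omega^j\neq1$, we get $\sigma(r)=2\tau-r$, contrary to assumption.

*Step 3: recovering $r$.* For $e=0,1$, define
$$F_e(\zeta^m,Y)=\sum_{j=0}^{m-1}(\omega^j\zeta)^e\prod_{l\ne j}\big(Y-\beta(\omega^l\zeta)\big).$$
The right side is invariant under $\zeta\mapsto\omega\zeta$, so $F_e$ is holomorphic in its first variable and polynomial in $Y$. At $Y=\beta(\zeta)$ only the term $j=0$ survives. There $F_1=\zeta F_0$, and $F_0\not\equiv0$ by Step 2.

Consequently,
$$Z=\frac{F_1(k-f(\tau),h)}{F_0(k-f(\tau),h)}$$
is meromorphic near $(0,\tau)$. By (13), it equals $\zeta(r(u,t))$ near $(0,t)$ for $t\ne\tau$ close to $\tau$. So $Z^m=k-f(\tau)$. Thus $Z$ is bounded, hence holomorphic by Riemann's extension theorem, and $Z(0,\tau)=0$.

The function $\zeta^{-1}(Z)$ extends $r$ across $(0,\tau)$. By (12), $\langle U(t)a,a\rangle$ is regular at $\tau$. Since $a$ is arbitrary and $U$ is symmetric, so is $U$. ∎

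**Proposition 6.** *If $L=\infty$, then $R=0$ near $\phi(o)$. If $L=\pi$, then $\nabla R=0$ near $\phi(o)$, and for every unit $v\in T$ the spectrum of $R_v$ on $v^\perp$ lies in $\{\frac14,1\}$.*

*Proof.* Let $y=\operatorname{Im}t>0$, and put $s=\bar t$ in (11). We have $A(\bar t)^{\mathsf T}=A(t)^*$ and $U(\bar t)=U(t)^*$. By (1),
$$f'(-2iy)=ib,\qquad b=\int\xi\sinh(2y\xi)\,d\mu>0 .$$
Hence $A(t)^*A(t)$ is invertible, and
$$\frac{U(t)-U(t)^*}{2i}=-\frac b2\,\big(A(t)^*A(t)\big)^{-1}\le0 .$$

So, for real $a$, the meromorphic function $-\langle U(t)a,a\rangle$ has nonnegative imaginary part in the upper half-plane and is real on $\mathbb R$. By Nevanlinna's representation, its poles $t_j$ are simple and
$$\langle U(t)a,a\rangle=\alpha+\beta t+\sum_j\rho_j\Big(\frac1{t-t_j}+\frac{t_j}{1+t_j^2}\Big),\tag{14}$$
where the $\rho_j$ are the residues.

*Case $L=\infty$.* Lemma 5, (10) and (14) give $U(t)=I/t-tR_v/3$. Therefore
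$$U(s)-U(t)=\frac{t-s}3\Big(R_v+\frac3{st}\Big).$$
Given $\sigma\ne0$, the function $s-t$ is nonconstant on the curve $st=-3/\sigma$. So that curve has a point with $f'(s-t)\ne0$. By Lemma 4, $R_v-\sigma$ is invertible. As $R_v$ is self-adjoint, it follows that $R_v=0$. Since $v$ is arbitrary, $R=0$ at $\phi(x)$.

*Case $L=\pi$.* Let $Q$ be the residue of $U$ at $\pi$. By periodicity, the residues are $I$ on $2\pi\mathbb Z$ and $Q$ on $\pi+2\pi\mathbb Z$. Then (14) gives
$$U(t)=\tfrac12\cot\tfrac t2\;I-\tfrac12\tan\tfrac t2\;Q$$
up to an affine function of $t$. That function is constant by periodicity, and zero by (10). Comparing further terms with (10) gives
$$R_v=\tfrac14I+\tfrac34Q,\qquad(\nabla_vR)(\cdot,v)v=0 .$$
The second identity, for all $v$, implies $\nabla R=0$ at $\phi(x)$. This is a standard, purely algebraic consequence of the Bianchi identities [1, Ch. 2].

Next,
$$U(s)-U(t)=\tfrac12\big(\tan\tfrac t2-\tan\tfrac s2\big)\big(Q+\cot\tfrac s2\cot\tfrac t2\big).$$
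Let $q\notin\{0,1\}$. On the curve $\cot\frac s2\cot\frac t2=-q$ we have
$$\tan\tfrac{s-t}2=\frac{q\tan\frac s2+\cot\frac s2}{q-1},$$
so $s-t$ is nonconstant there. By Lemma 4, $Q-q$ is invertible. This proves the statement on the spectrum.

In both cases, the tensor $R$ or $\nabla R$ is analytic in the chart $\theta_o$ and vanishes at $\phi(x)$ for every $x$ near $o$. By the uniqueness principle it vanishes near $\phi(o)$. ∎

## 5. Identifying the model space

**Lemma 7.** *The pair $(T,R)$ is isomorphic to the tangent space and curvature tensor at a point of a model space $\mathbb M$.*

*Proof.* This is clear if $L=\infty$, so let $L=\pi$. In finite dimension the lemma follows from Cartan's classification: a locally symmetric space of positive curvature is locally a compact rank-one symmetric space. We reduce to that case.

For $v\in T$, put
$$\Pi_v=\tfrac43\big(R_v+\langle\cdot,v\rangle v\big)-\tfrac13|v|^2I .$$
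For $v\ne0$, Proposition 6 says that $\Pi_v/|v|^2$ is an orthogonal projection. Its range $\Lambda_v$ contains $v$, and we call it a *line*. The expression $\langle\Pi_vw,w\rangle$ is symmetric in $v,w$. So, for nonzero $v,w$,
$$w\in\Lambda_v\iff v\in\Lambda_w,\qquad w\perp\Lambda_v\iff v\perp\Lambda_w.\tag{15}$$

*Step 1: if $0\neq w\in\Lambda_v$, then $\Lambda_w=\Lambda_v$.* Assume $|v|=1$ and $\dim\Lambda_v\ge2$. Let $\mathfrak k$ consist of the bounded skew operators on $T$ that annihilate $R$ as derivations. Since $\nabla R=0$, the space $\mathfrak g=\mathfrak k\oplus T$ is a Lie algebra in the usual way, with $[a,b]=-R(a,b)$ for $a,b\in T$. On $T$ we have $(\operatorname{ad}v)^2=-R_v$.

The eigenspaces of $\operatorname{ad}v$ in $\mathfrak g_{\mathbb C}$ with eigenvalues in $i\mathbb Z$ span a subalgebra. It contains $\Lambda_v$. It meets $\Lambda_v^\perp$ trivially, because $(\operatorname{ad}v)^2=-\frac14$ there. So its intersection with $T$ is $\Lambda_v$, and $\Lambda_v$ is closed under $R$.

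The restrictions $\Pi_w|_{\Lambda_v}$, for unit $w\in\Lambda_v$, thus form a connected norm-continuous family of projections containing the identity. All of them are therefore the identity, so $\Lambda_v\subset\Lambda_w$. By (15) we may exchange $v$ and $w$, which gives equality.

Step 1 and (15) also show that $w\perp\Lambda_v$ implies $\Lambda_w\perp\Lambda_v$. If some line equals $T$, then all do, the curvature is constantly $1$, and $\mathbb M$ is a sphere. Assume from now on that no line equals $T$.

*Step 2: lines have dimension $1$, $2$, $4$ or $8$.* Take unit vectors $u,v$ with $\Lambda_u\perp\Lambda_v$. For $w\in\Lambda_u$, write
$$\Pi_{v+tw}=\Pi_v+tJ_w+t^2\Pi_w ,$$
where $J_w$ is self-adjoint and linear in $w$. For unit $w$, compare coefficients in the identities $\Pi_{v+tw}^2=(1+t^2)\Pi_{v+tw}$ and $\Pi_{v+tw}(v+tw)=(1+t^2)(v+tw)$. This gives
$$\Pi_vJ_w+J_w\Pi_v=J_w,\qquad J_w^2=\Pi_v+\Pi_u,\qquad J_wv=w .$$
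So $J_w$ exchanges $\Lambda_u$ and $\Lambda_v$ isometrically.

The bilinear product $w\cdot w'=J_wJ_uw'$ on $\Lambda_u$ has two-sided unit $u$ and satisfies $|w\cdot w'|=|w||w'|$. By the Urbanik–Wright theorem [23], a real unital algebra with a multiplicative norm has dimension $k\in\{1,2,4,8\}$. By continuity, $k$ is the same for all lines.

*Step 3: exhaustion.* Let $T'$ be a finite orthogonal sum of at least two lines. By Gram–Schmidt, every finite subset of $T$ lies in such a subspace.

If $0\ne z\perp T'$, then $\Lambda_z\perp T'$. By (15), it follows that $\Lambda_w\subset T'$ for every nonzero $w\in T'$. So $R_w$ preserves $T'$. By polarization and the first Bianchi identity, $T'$ is closed under $R$.

Thus $(T',R)$ belongs to a finite-dimensional symmetric space of positive curvature. By Cartan's classification and the eigenvalues of $R_v$, this space is locally $\mathbb KP^j$ of diameter $\pi$, with $j\ge2$ and $\dim_{\mathbb R}\mathbb K=k$.

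If $k=8$, then $j=2$, so $T=T'$. Otherwise $T'\cong\mathbb K^j$, and its lines are the $\mathbb K$-lines. Since $j\ge2$, the scalar multiplications are exactly the real-linear maps preserving every line. These scalar algebras are therefore compatible under restriction as $T'$ grows. They make $T$ a Hilbert space over $\mathbb K$ with $\Lambda_v=\mathbb Kv$. The lines determine $R$, so $R$ is the curvature tensor of the projective space of $T\oplus\mathbb K$. ∎

## 6. Proof of Theorem B

Identify $T$ with a tangent space of $\mathbb M$ by Lemma 7, and let $\exp:T\to\mathbb M$ be the exponential map. Both $\mathcal N$ and $\mathbb M$ have parallel curvature, so their Jacobi equations along radial geodesics coincide. Their metrics therefore agree in normal coordinates. By (9),
$$\langle\Phi(v),\Phi(w)\rangle=f\big(d_{\mathbb M}(\exp v,\exp w)\big)\tag{16}$$
for small $v,w$.

The function $f(d_{\mathbb M})$ is analytic on all of $\mathbb M\times\mathbb M$. For $L=\infty$, it is an entire function of $d_{\mathbb M}^2$. For $L=\pi$, it is an entire function of $\cos d_{\mathbb M}$, which is an affine function of the inner product in the standard embedding by unit vectors or rank-one projections. So (16) holds for all $v,w\in T$. Since $\exp$ is onto, $f(d_{\mathbb M})$ is PD.

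For each $x\in X$, choose a geodesic $[0,1]\to X$ from $o$ to $x$. Let $v_x$ be the initial velocity of its lift, and put $\iota(x)=\exp v_x$. By Lemma 2, $\phi(x)=\Phi(v_x)$. So (16) gives
$$f(d_{\mathbb M}(\iota x,\iota y))=f(d(x,y)).\tag{17}$$

Let $\eta$ be a unit-speed geodesic segment in $X$. Since $|v_x|=d(o,x)$, the distances between points of $\iota\circ\eta$ lie in a compact interval $[0,D]$ with $D\le L$. By (1), $f(r)<f(0)$ for real $r$ unless $r$ is a period. Also, $f$ is strictly decreasing just to the right of $0$. So for all sufficiently small $r\ge0$, the equation $f(r')=f(r)$ with $r'\in[0,D]$ forces $r'=r$.

By (17), $\iota\circ\eta$ therefore preserves small distances, so it is a unit-speed local geodesic of $\mathbb M$. In a model space, such curves minimize up to length $L$. Hence $\iota$ preserves all distances at most $L$. ∎

## 7. Consequences

**Proof of Corollary C.** Apply the construction to a small convex ball in part 1, and to $M$ in part 2. These spaces are geodesic, so no ultrapower is needed.

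By (3), passing from the velocity of a geodesic to that of its lift is a distance-preserving map of the tangent space of $M$ at $o$ onto $C_o$, fixing $0$. Such a map is linear. So $T$ and $\mathbb M$ have dimension $n$.

The map $\iota$ preserves small distances, so it is a local Riemannian isometry by the Myers–Steenrod theorem. If $M$ is complete, $\iota$ is a covering. The model spaces of dimension $n\ge2$ are simply connected, except $\mathbb RP^n$, which is covered by the sphere. ∎

Feragen and Hauberg [7] asked for the probability that a random Gram matrix is positive semidefinite. For the Gaussian kernel and large samples we obtain the following.

**Corollary 8.** *Let $X$ be a length space that does not embed isometrically in Hilbert space. Sample $x_1,\dots,x_n$ independently from a law giving positive mass to every ball. For every $\Lambda>0$ there are $C,c>0$ such that*
$$\Pr\Big[\big(e^{-\lambda d(x_i,x_j)^2}\big)_{i,j}\succeq0\ \text{ for some }\lambda\in(0,\Lambda]\Big]\le Ce^{-cn}.$$

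*Proof.* By the Schur product theorem, positivity at $\lambda$ implies positivity at its integer multiples. So it suffices to exclude $\lambda\in[\Lambda,2\Lambda]$. By Theorem A and compactness, one finite set has an indefinite Gram matrix for all these $\lambda$. This persists when its points move within sufficiently small disjoint balls. The probability that the sample misses one of these balls is exponentially small. ∎

## 8. Proof of Theorem D

We use only two properties of $f$. First, $f(r)=O(e^{-ar})$ for some $a>0$. Second,
$$f(r)=\int_0^\infty e^{-b^2r^2}w(b)\,db,$$
where $w\ge0$ is integrable and $w(b)\asymp b^{-1-p}$ for $b\ge b_0$, with some $p>0$ and $b_0\geq1$.

For the Matérn function, $w(b)$ is a multiple of $b^{-1-2\nu}e^{-1/(4b^2)}$. For $e^{-r^q}$, we have $w(b)=2b\,g(b^2)$, where $g$ is the one-sided stable density of index $q/2$. It satisfies $g(s)\sim cs^{-1-q/2}$ as $s\to\infty$ [2, 16].

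Since $e^{-b^2r^2}\int_0^bw\le f(r)$, the choice $r=a/(2b^2)$ gives
$$\int_0^bw\le Ce^{-a^2/(4b^2)}.\tag{18}$$

**The spherical transform.** Let $n=\dim_{\mathbb R}\mathcal P_N$. Use coordinates $z=(h,y)\in\mathbb R^n$, with $h$ real diagonal and $y$ strictly upper triangular:
$$x(z)=e^{h/2}(I+y)(I+y)^*e^{h/2},\qquad r(z)=d(x(z),I).$$
Volume grows at most exponentially on $\mathcal P_N$, so $\psi=f(\lambda d(\cdot,I))$ is integrable for large $\lambda$. Its spherical transform is the Fourier transform of its Abel transform [9]. Up to normalization, this means
$$\widehat\psi(t)=\int_{\mathbb R^n}e^{-i\langle t,h\rangle+\rho(h)}f(\lambda r(z))\,dz\qquad(t\in\mathbb R^N),$$
where $\rho$ is a fixed linear form. By the Plancherel theorem, convolution with $\psi$ is unitarily equivalent to multiplication by $\widehat\psi$. Since $\psi$ is continuous, it suffices to prove $\widehat\psi\ge0$. This is the criterion behind the Godement theorems of [6, 18].

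**Estimates on $r$.** The function $r^2$ is smooth and positive away from $0$. Near $0$,
$$r^2=D_0(z)+O(|z|^3),\qquad D_0(z)=|h|^2+2|y|^2 .$$
Each $e^{h_j}$ is a ratio of consecutive principal minors of $x(z)$, so it lies between the extreme eigenvalues. Thus $|h_j|\le r$, and then $|z|\le Ce^{Cr}$. In particular, the set $\{r\le s\}$ has Lebesgue measure at most $Ce^{Cs}$.

The formula $\log x=\int_0^\infty\big((1+s)^{-1}-(x+s)^{-1}\big)ds$ (see [3]) bounds the $j$th derivative of the logarithm by $C_j\|x^{-1}\|^j$. Hence $|\partial^\alpha r^2|\le C_\alpha e^{C_\alpha r}$.

**A single Gaussian.** Put
$$F_\beta(z)=\exp\big(\rho(h)/\beta-\beta^2r(z/\beta)^2\big),\qquad F_\infty=e^{-D_0}.$$
Fix an integer $m>n+p+1$. We claim that, for all $\beta>0$,
$$\sum_{|\alpha|\le m}\|\partial^\alpha(F_\beta-F_\infty)\|_{L^1}\le C\beta^{-1}e^{C/\beta^2}.\tag{19}$$
There are three regions to consider.

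- Let $\beta\ge1$ and $|z|\le\beta$. Both exponents are at most $C-c|z|^2$. Their difference, together with its derivatives of order at most $m$, is $O(\beta^{-1}(1+|z|)^3)$. This region contributes $O(1/\beta)$.
- Let $\beta\ge1$ and $|z|>\beta$. Here $r=r(z/\beta)$ is bounded below by a positive constant, and $|\partial^\alpha F_\beta|\le C\beta^me^{Cr-\beta^2r^2}$. By the measure bound, $F_\beta$ contributes $O(\beta^{n+m}e^{-c\beta^2})$. So does $F_\infty$.
- Let $\beta\le1$. Then $|\partial^\alpha F_\beta|\le C\beta^{-m}e^{Cr-\beta^2r^2}$, again with $r=r(z/\beta)$. By the measure bound, its integral is at most $Ce^{C/\beta^2}$.

This proves (19). Taking Euclidean Fourier transforms gives, with $c_0>0$,
$$\big|\widehat F_\beta(\xi,0)-c_0e^{-|\xi|^2/4}\big|\le C\beta^{-1}e^{C/\beta^2}(1+|\xi|)^{-m}.$$

**The mixture.** For large $\lambda$, (18) and (19) justify Fubini's theorem, and
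$$\lambda^n\widehat\psi(\lambda\xi)=\int_0^\infty b^{-n}\widehat F_{\lambda b}(\xi/b,0)\,w(b)\,db\ \ge\ c_0I_1-\frac C\lambda I_2,$$
where
$$I_1=\int_0^\infty b^{-n}e^{-|\xi|^2/(4b^2)}w(b)\,db,\qquad I_2=\int_0^\infty\frac{e^{C/(\lambda b)^2}\,w(b)}{b^{n+1}(1+|\xi|/b)^{m}}\,db .$$
Restricting to $b\ge b_0+|\xi|$ shows that $I_1\ge c(1+|\xi|)^{-n-p}$.

In $I_2$, the range $b\ge b_0$ contributes $O((1+|\xi|)^{-n-p-1})$. By (18), the range $b\le b_0$ contributes $O((1+|\xi|)^{-m})$, uniformly for large $\lambda$.

So $I_2\le C'I_1$, with $C'$ independent of $\xi$ and of large $\lambda$. Hence $\widehat\psi>0$ everywhere once $\lambda$ is large enough. ∎
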